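\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{newTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\np}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\title[Existence and convergence of J-balanced metrics]{A numerical criterion for J-balanced metrics, and their convergence without a critical metric}
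\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hashimoto--Keller, a J-balanced metric exists at a given level exactly when a certain linear system is Chow stable at that level. We determine when this happens at large levels. J-balanced metrics exist at all large levels if the non-strict Lejmi--Sz\'ekelyhidi inequalities hold, and at no large level otherwise. On a projective manifold, asymptotic Chow stability of the linear system, J-stability and J-semistability are then shown to be equivalent. We also prove that the J-balanced metrics converge in $L^1$, together with all their exterior powers, to the weak solution of the critical equation of the J-flow, even when there is no smooth solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected projective manifold $M$ of dimension $n\geq 2$, two ample line bundles $L_1,L_2$ on $M$, and a K\"ahler form $\chi\in c_1(L_2)$. The stationary points of the J-flow of S.K. Donaldson \cite{D99} and X.X. Chen \cite{C00a} are the K\"ahler forms $\omega'\in c_1(L_1)$ such that
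\begin{equation}\label{critical}
\chi\wedge\omega'^{\,n-1}=\gamma\,\omega'^{\,n},\qquad \gamma=\frac{L_2\cdot L_1^{n-1}}{L_1^n}.
\end{equation}
They are called \emph{critical metrics}. M. Lejmi and G. Sz\'ekelyhidi \cite{LS} related their existence to J-stability, and to the inequalities
\begin{equation}\label{nef}
n\gamma\,L_1^p\cdot Y\ \geq\ p\,L_2\cdot L_1^{p-1}\cdot Y
\end{equation}
for irreducible subvarieties $Y\subset M$ of dimension $1\leq p\leq n-1$. By the work of G. Chen \cite{Ch21}, V. Datar and V. Pingali \cite{DP}, and J. Song \cite{So}, a critical metric exists if and only if all these inequalities are strict. The triple $(M,L_1,L_2)$ is called \emph{J-nef} if they all hold, equality being allowed.

R. Dervan and J. Keller \cite{DK} quantized \eqref{critical} by means of \emph{J-balanced metrics}, which come from hermitian products on $H^0(M,L_1^r)$. They showed that a critical metric is the limit of J-balanced metrics as the level $r$ tends to infinity. Y. Hashimoto and J. Keller \cite[Theorem 1]{HK} proved that a J-balanced metric exists at level $r$ if and only if the linear system $|L_2|$ is Chow stable at level $r$. This condition involves all one-parameter subgroups of $SL(H^0(M,L_1^r))$, and they left open whether it follows from J-stability \cite[Section 4.1]{HK}.

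These results do not cover the boundary case, where \eqref{nef} holds with equality for some $Y$, and there is no critical metric to quantize. M. Hattori \cite{Ha} showed that J-stable surfaces do occur there. The analysis of this case has advanced recently. R. Murakami \cite{Mu} constructed a unique weak solution of \eqref{critical} and showed that the J-flow converges to it. H. Fang and B. Ma \cite{FM}, and J. Liu \cite{Liu}, proved that it is smooth outside an analytic set. To our knowledge, neither existence nor convergence of J-balanced metrics was known in the boundary case.

In this paper we settle both points. We prove that \emph{J-balanced metrics exist at all large levels if $(M,L_1,L_2)$ is J-nef, and at no large level otherwise}, and that J-nefness is equivalent to J-stability (Theorem \ref{main}). At large levels, the stability condition of \cite[Theorem 1]{HK} is thus replaced by intersection numbers on $M$, and the question above has a positive answer. The answer is negative for normal varieties (Remark \ref{singular}). We then prove that \emph{in the J-nef case the J-balanced metrics always converge to the weak solution}, in $L^1$ and together with all their exterior powers (Theorem \ref{conv}). Our argument gives no effective bound for the level, and we do not prove smooth convergence on the regular locus of the weak solution.

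The existence proof rests on the fact that the weak solution has full Monge--Amp\`ere mass (Section \ref{boundary}). The convergence proof rests on two a priori estimates that follow from the balancing condition alone (Section \ref{convergence}).

\section{J-balanced metrics}

This section fixes the notation and records the results that we use. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Fix a hermitian metric $h$ on $L_1$ with K\"ahler curvature form $\omega\in c_1(L_1)$, and set
$$V=L_1^n,\qquad \eta=\chi/\gamma,\qquad \cH=\{\phi\in C^\infty(M,\mathbb R):\omega_\phi=\omega+dd^c\phi>0\}.$$
Then $\int_M\eta\wedge\omega^{n-1}=V$, and \eqref{critical} reads $\tr_{\omega'}\eta=n$. Replacing $L_2$ by a power does not change $\eta$, so we assume that $L_2$ is very ample. The words ``almost everywhere'' and ``in measure'' refer to a fixed smooth volume form.

For a smooth closed real $(1,1)$-form $\beta$, let $\gamma_\beta=\frac1V\int_M\beta\wedge\omega^{n-1}$. Define functionals $E,E_\beta$ on $\cH$, vanishing at $0$, by
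$$dE(\dot\phi)=\frac1V\int_M\dot\phi\,\omega_\phi^n,\qquad dE_\beta(\dot\phi)=\frac1V\int_M\dot\phi\,\beta\wedge\omega_\phi^{n-1},$$
and put $\cJ_\beta=E_\beta-\gamma_\beta E$,
$$J(\phi)=\frac1V\int_M\phi\,\omega^n-E(\phi),\qquad \Ent(\phi)=\frac1V\int_M\log\frac{\omega_\phi^n}{\omega^n}\ \omega_\phi^n .$$
We have the standard relations
\begin{equation}\label{standard}
n\cJ_\omega(\phi)=E(\phi)-\frac1V\int_M\phi\,\omega_\phi^n\geq\frac1nJ(\phi)\geq0,\qquad |\cJ_\beta|\leq C_\beta(J+1).
\end{equation}
The Mabuchi functional is $\mathcal M=\Ent-n\cJ_{\Ric(\omega)}$, see \cite{C00a}.

Let $L_1^r$ be very ample, let $N=\dim H^0(M,L_1^r)$, and let $\cB_r$ be the space of hermitian products on $H^0(M,L_1^r)$. For $H\in\cB_r$ with orthonormal basis $(s_i)$, set
$$FS(H)=\frac1r\log\Big(\frac1N\sum_i|s_i|^2_{h^r}\Big)\in\cH,\qquad E_r(H)=-\frac1{rN}\log\det H.$$
The function $E_r$ is defined up to an additive constant.

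\begin{definition}[\cite{DK}]
The product $H$ and the metric $\omega_{FS(H)}$ are \emph{J-balanced at level $r$} if
\begin{equation}\label{balanced}
\frac1V\int_M\frac{h^r(s_i,s_j)}{\sum_k|s_k|_{h^r}^2}\ \eta\wedge\omega_{FS(H)}^{n-1}=\frac{\delta_{ij}}N .
\end{equation}
Equivalently, $H$ is a critical point of the scale invariant function $F_r=E_\eta\circ FS-E_r$.
\end{definition}

Consider a one-parameter subgroup of $GL(H^0(M,L_1^r))$ with total weight $w$. The \emph{Chow weight of $|L_2|$} is the Chow weight of a general member of $|L_2|$, see \cite[Section 3.1]{HK}. Let $(\cX,\cL)$ be the associated test configuration, compactified over $\pr^1$ and blown up so that it dominates $M\times\pr^1$. Let $\cL_i$ be the pullback of $L_i$. Up to a positive factor, the Chow weight equals
\begin{equation}\label{chow}
\frac{\cL^n\cdot\cL_2}{n\,r^{n-1}\gamma V}-\frac wN .
\end{equation}
The system $|L_2|$ is \emph{Chow stable} (resp. \emph{semistable}) \emph{at level $r$} if this is positive (resp. nonnegative) for every non-scalar subgroup. It is \emph{asymptotically Chow stable} if it is Chow stable at all large levels. Again up to a positive factor, the \emph{J-weight} is
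\begin{equation}\label{jweight}
\cL^n\cdot\cL_2-\frac{n\gamma}{(n+1)r}\,\cL^{n+1}.
\end{equation}
The triple $(M,L_1,L_2)$ is \emph{J-stable} (resp. \emph{J-semistable}) if this is positive (resp. nonnegative) for all nontrivial normal test configurations, of any exponent $r$.

\begin{theorem}[{\cite{DK}, \cite[Theorem 1]{HK}}]\label{HKthm}
There is a J-balanced metric at level $r$ if and only if $|L_2|$ is Chow stable at level $r$.
\end{theorem}

We need two existence theorems. The first is \cite[Theorem 1.11]{Ch21}, applied with $c=n(1+\tau)$, $\epsilon=\tau$ and $f=n\tau\mu/\eta^n$.

\begin{theorem}[\cite{Ch21}]\label{GChen}
Assume that $(M,L_1,L_2)$ is J-nef. For every $\tau>0$ and every smooth positive volume form $\mu$ of mass $V$, there is $\psi\in\cH$ with
\begin{equation}\label{aux}
(1+\tau)\,\omega_\psi^n-\eta\wedge\omega_\psi^{n-1}=\tau\mu .
\end{equation}
In particular, $\tr_{\omega_\psi}\eta\leq n(1+\tau)$.
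\end{theorem}

Write $S(\omega_q)=\tr_{\omega_q}\Ric(\omega_q)$ for the scalar curvature and $\bar S$ for its average.

\begin{theorem}[{\cite[Theorem 4.1]{CC}}]\label{ChenCheng}
Let $\beta$ be a K\"ahler form. If $\mathcal M+n\cJ_\beta\geq\delta J-C$ on $\cH$ for some $\delta,C>0$, then there is $q\in\cH$ with
\begin{equation}\label{twisted}
S(\omega_q)-\bar S=\tr_{\omega_q}\beta-n\gamma_\beta .
\end{equation}
\end{theorem}

\section{The critical equation in the J-nef case}\label{boundary}

Throughout this section, $(M,L_1,L_2)$ is J-nef.

\subsection{Subsolutions}

For a positive $(1,1)$-form $A$ at a point of $M$, put
$$G(A)=\frac{A^n-\eta\wedge A^{n-1}}{\eta^n},\qquad \Gamma=\{A>0:\tr_A\eta\leq n\}=\{A>0:G(A)\geq0\}.$$
The function $A\mapsto\tr_A\eta$ is strictly convex and strictly decreasing. Hence $\Gamma$ is convex and stable under the addition of semipositive forms. For a closed positive $(1,1)$-current $T$, we denote by $T_\ac$ its absolutely continuous part and by $\np{T^k}$ its non-pluripolar powers. These are closed positive currents \cite{BEGZ}.

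\begin{definition}
A closed positive $(1,1)$-current $T$ is a \emph{subsolution} if $T_\ac\in\Gamma$ almost everywhere.
\end{definition}

The next three lemmas are essentially known. For the first two see \cite{Mu} and \cite[Section 2]{Liu}. The third is a version for currents of the minimal slope inequality of X. Fu \cite{Fu}. We prove them in the form that we need.

\begin{lemma}\label{closed}
Let K\"ahler forms $\omega_j$ converge weakly to $T$, and assume that $(\tr_{\omega_j}\eta-n)_+\to0$ in measure. Then $T$ is a subsolution.
\end{lemma}

\begin{proof}
View $(1,1)$-forms as hermitian matrices in a smooth local $\eta$-unitary frame. For a constant matrix $Q\geq0$, the Cauchy--Schwarz inequality gives $\tr(Q^2\omega_j)\tr(\omega_j^{-1})\geq(\tr Q)^2$. By Fatou's lemma, the measure $\tr(Q^2T)$ dominates the constant density $(\tr Q)^2/n$. Using a countable dense set of matrices, we find that at almost every point
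$$\tr(Q^2T_\ac)\geq(\tr Q)^2/n\quad\text{for all }Q\geq0 .$$
Taking $Q$ of rank one shows that $T_\ac>0$. Taking $Q=T_\ac^{-1}$ then gives $\tr(T_\ac^{-1})\leq n$.
\end{proof}

\begin{lemma}\label{measure}
A subsolution $T$ satisfies $\np{T^n}-\eta\wedge\np{T^{n-1}}\geq G(T_\ac)\,\eta^n$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. On a small coordinate ball write $T=dd^cu$, and choose a form $\eta_0=dd^cv$ with constant coefficients such that $\eta_0\leq\eta\leq(1+\epsilon)\eta_0$. The standard mollifications $u_\delta\downarrow u$ satisfy $\tr_{dd^cu_\delta}\eta_0\leq n$ by Jensen's inequality, and $dd^cu_\delta\to T_\ac$ almost everywhere.

Let $\widetilde\max$ be a regularized maximum, equal to the maximum when its arguments differ by at least $1$. Put $u_{k,\delta}=\widetilde\max(u_\delta,v-k)$. The form $dd^cu_{k,\delta}$ dominates a convex combination of $dd^cu_\delta$ and $\eta_0$, so
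$$(dd^cu_{k,\delta})^n-\eta_0\wedge(dd^cu_{k,\delta})^{n-1}\geq0 .$$
As $\delta\downarrow0$, the functions $u_{k,\delta}$ decrease to a locally bounded function $u_k$. Near each point of $U_k=\{u>v-k+1\}$ we have $u_{k,\delta}=u_\delta$. The Bedford--Taylor convergence theorem and Fatou's lemma give
$$(dd^cu_k)^n-\eta_0\wedge(dd^cu_k)^{n-1}\geq\mathbf 1_{U_k}G(T_\ac)\,\eta^n .$$
Restrict this to the plurifine open set $U_k$, where $u_k=u$, and let $k\to\infty$. We obtain $\np{T^n}-(1+\epsilon)^{-1}\eta\wedge\np{T^{n-1}}\geq G(T_\ac)\eta^n$. This holds on all of $M$, and we let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{slope}
Every closed positive current $R\in[\omega]$ satisfies
$$\int_M\np{R^n}\leq\int_M\eta\wedge\np{R^{n-1}}.$$
\end{lemma}

\begin{proof}
Fix $\tau>0$. By Theorem \ref{GChen} there is a K\"ahler form $\theta\in[\omega]$ with $\eta\wedge\theta^{n-1}\leq(1+\tau)\theta^n$. Write $R=\theta+dd^cu$. Let $v=P_\theta[u]$ be the regularized upper envelope of the $\theta$-psh functions that are $\leq0$ and $\leq u+O(1)$, and put $K=\{v=0\}$. By \cite[Theorem 2.3, Remark 2.5, Theorem 3.8]{DDL}, replacing $R$ by $\theta_v=\theta+dd^cv$ changes neither of the two integrals, and $\np{\theta_v^n}\leq\mathbf 1_K\theta^n$.

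By \cite{DT}, we have $\mathbf 1_K\np{(\theta'+dd^cv)^n}=\mathbf 1_K\theta'^{\,n}$ for every smooth closed form $\theta'$ such that $v$ is $\theta'$-psh. Take $\theta'=\theta+t\eta$ with $t\geq0$ and compare the coefficients of $t$. This gives $\mathbf 1_K\,\eta\wedge\np{\theta_v^{n-1}}=\mathbf 1_K\,\eta\wedge\theta^{n-1}$. Therefore
\begin{align*}
\int_M\np{R^n}-\int_M\eta\wedge\np{R^{n-1}}&\leq\int_K(\theta^n-\eta\wedge\theta^{n-1})\\
&=\int_{M\setminus K}(\eta\wedge\theta^{n-1}-\theta^n)\leq\tau V,
\end{align*}
and $\tau$ is arbitrary.
\end{proof}

\subsection{The weak solution has full mass}

The function $G$ is not concave on $\Gamma$, but its failure to be concave is controlled uniformly on this unbounded set. The computation is related to G. Chen's observation \cite{Ch21} that his equation remains concave for slightly negative right-hand sides.

\begin{lemma}\label{concave}
If $A,B\in\Gamma$ and $s=G(B)$, then $G\big(\frac{A+B}2\big)\geq\frac s2-\frac{n^2s^2}{16}$.
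\end{lemma}

\begin{proof}
We differentiate $G$ at a point of $\Gamma$ in a hermitian direction $X$. Choose a frame in which this point is the identity matrix and $\eta=\mathrm{diag}(\lambda_i)$. Put
$$a_i=\lambda_i/n,\quad \sigma=1-\sum a_i\geq0,\quad P=\prod\lambda_i,\quad y=\tr X .$$
Then $g:=PG'=\sigma y+\sum_i a_iX_{ii}$, and
\begin{align*}
PG''&=\sigma(y^2-|X|^2)+2y\sum_ia_iX_{ii}-2\sum_{i,j}a_i|X_{ij}|^2\\
&=-\sigma(y^2+|X|^2)+2gy-2\sum_{i,j}a_i|X_{ij}|^2\\
&\leq2\sum_i\big(gX_{ii}-a_iX_{ii}^2\big)\leq\frac{g^2}2\sum_i\frac1{a_i}.
\end{align*}
Since $\sum\lambda_i\leq n$, Maclaurin's inequality gives $P\sum\lambda_i^{-1}\leq n$. Hence $G''\leq\kappa\,(G')^2$ with $\kappa=n^2/2$, which means that $e^{-\kappa G}$ is convex on $\Gamma$. As $G(A)\geq0$, we conclude that
$$e^{-\kappa G(\frac{A+B}2)}\leq\frac{1+e^{-\kappa s}}2=e^{-\kappa s/2}\cosh\frac{\kappa s}2\leq e^{-\kappa s/2+\kappa^2s^2/8}.\qedhere$$
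\end{proof}

In the next statement, existence and uniqueness are due to Murakami \cite{Mu} and Liu \cite{Liu}. The point for us is \eqref{full}.

\begin{proposition}\label{weak}
The class $[\omega]$ contains exactly one subsolution $T$. It satisfies $\eta\wedge\np{T^{n-1}}=\np{T^n}$ and
\begin{equation}\label{full}
\int_M\np{T^k}\wedge\omega^{n-k}=V\qquad(0\leq k\leq n).
\end{equation}
In particular, all Lelong numbers of $T$ vanish.
\end{proposition}

We call $T$ the \emph{weak solution} of \eqref{critical}.

\begin{proof}
A subsolution in $[\omega]$ exists by Theorem \ref{GChen}, weak compactness and Lemma \ref{closed}. By Lemmas \ref{measure} and \ref{slope}, every subsolution $T\in[\omega]$ solves the stated equation and has $G(T_\ac)=0$ almost everywhere.

Let $T_i=\omega+dd^cu_i$, $i=0,1$, be two subsolutions. Put $u=\log(e^{u_0}+e^{u_1})$, $b=e^{u_0-u}$ and $f=u_0-u_1\in W^{1,1}$. Local mollification and Fatou's lemma give
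$$(\omega+dd^cu)_\ac\geq b\,T_{0,\ac}+(1-b)\,T_{1,\ac}+b(1-b)\tfrac{\sqrt{-1}}{2\pi}\partial f\wedge\bar\partial f .$$
So $\omega+dd^cu$ is a subsolution, with $G>0$ almost everywhere on $\{df\neq0\}$. Thus $df=0$ almost everywhere, and $T_0=T_1$.

We turn to \eqref{full}. Denote its left-hand side by $m_k$; one always has $m_k\leq V$. Let $\psi$ solve \eqref{aux} with $\mu=V\eta^n/\int_M\eta^n$, and put $B=(1+\tau)\omega_\psi$. Then $G(B)$ is the constant
$$s=\tau(1+\tau)^{n-1}V\Big/\int_M\eta^n .$$
The current $R=(T+B)/2$ is a subsolution in the class $(1+\tau/2)[\omega]$. By Lemmas \ref{measure} and \ref{concave},
$$\int_M\np{R^n}-\int_M\eta\wedge\np{R^{n-1}}\geq\frac\tau2V-O(\tau^2).$$
By Lemma \ref{slope} applied to $R/(1+\tau/2)$, the left-hand side is at most $\frac\tau2\int_M\np{R^n}$. Since the currents $\np{T^k}$ are closed, this yields
$$V-O(\tau)\leq\int_M\np{R^n}=2^{-n}\sum_{k=0}^n\binom nk(1+\tau)^{n-k}m_k .$$
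Letting $\tau\to0$ forces $m_k=V$ for all $k$. Finally, a current of full mass in a K\"ahler class has zero Lelong numbers \cite[Corollary 1.8]{GZ}.
\end{proof}

\subsection{An energy inequality}

The vanishing of the Lelong numbers allows us to run Tian's $\alpha$-invariant argument \cite{Ti00} with an arbitrarily large exponent, because only approximate subsolutions have to be tested. The duality between potentials and measures is used in the spirit of \cite{Be}.

\begin{proposition}\label{energy}
\begin{enumerate}[(a)]
\item For every $\tau>0$, the functional $\cJ_\eta+\tau J$ is bounded below on $\cH$.
\item Given $a>0$, the functional $\Ent+t\cJ_\eta-a\cJ_\omega$ is bounded below on $\cH$ for every sufficiently large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
A solution $\psi$ of \eqref{aux} is a critical point of
$$\mathcal F_\mu(\phi)=\cJ_\eta(\phi)+\tau\Big(\frac1V\int_M\phi\,\mu-E(\phi)\Big).$$
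It is in fact a minimizer. To see this, join $\psi$ to $\phi\in\cH$ by a smooth $\varepsilon$-geodesic \cite{C00b}. This path is a subgeodesic, so $E_\eta$ and $\int_M(\cdot)\,\mu$ are convex along it, while $E''=O(\varepsilon)$. Hence $\mathcal F_\mu(\phi)\geq\mathcal F_\mu(\psi)-O(\varepsilon)$, and we let $\varepsilon\to0$. The choice $\mu=\omega^n$ proves (a).

We claim that there are $\tau_a,C_a>0$ such that
\begin{equation}\label{skoda}
\frac1V\int_Me^{-a\psi}\omega^n\leq C_a
\end{equation}
for all $\psi\in\cH$ with $\int_M\psi\,\omega^n=0$ and $\tr_{\omega_\psi}\eta\leq n(1+\tau_a)$. Otherwise there are normalized $\psi_j\in\cH$ with $\tr_{\omega_{\psi_j}}\eta\leq n+1/j$ and $\int_Me^{-a\psi_j}\omega^n\to\infty$. A subsequence converges in $L^1$ to an $\omega$-psh function $u$. By Lemma \ref{closed} and Proposition \ref{weak}, $u$ has zero Lelong numbers, so $e^{-cu}$ is integrable for all $c>0$ by Skoda's theorem. The semicontinuity theorem \cite[Theorem 0.2]{DeK} then gives $e^{-a\psi_j}\to e^{-au}$ in $L^1$, which is a contradiction.

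Now fix $\tau\in(0,\tau_a]$ and $\phi\in\cH$. Solve \eqref{aux} with $\mu=\omega_\phi^n$ and $\int_M\psi\,\omega^n=0$. By \eqref{standard}, the inequality $\mathcal F_\mu(\phi)\geq\mathcal F_\mu(\psi)$ reads
$$\cJ_\eta(\phi)-\tau n\cJ_\omega(\phi)\geq\cJ_\eta(\psi)+\tau J(\psi)+\frac\tau V\int_M\psi\,\omega_\phi^n .$$
The sum of the first two terms on the right is bounded below by (a). Jensen's inequality and \eqref{skoda} give $-\frac aV\int_M\psi\,\omega_\phi^n\leq\Ent(\phi)+\log C_a$. Multiplying by $t=a/\tau$, we find that $\Ent+t\cJ_\eta-an\cJ_\omega$ is bounded below. Since $\cJ_\omega\geq0$, this proves (b) for all $t\geq a/\tau_a$.
\end{proof}

\section{Relationship with Chow stability and J-stability}

\subsection{The numerical criterion}

We can now state our first result.

\begin{newTheorem}\label{main}
Let $L_1,L_2$ be ample line bundles on a projective manifold $M$, and let $\chi\in c_1(L_2)$ be a K\"ahler form. The following are equivalent.
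\begin{enumerate}[(i)]
\item $(M,L_1,L_2)$ is J-nef.
\item J-balanced metrics exist at all sufficiently large levels.
\item $|L_2|$ is asymptotically Chow stable.
\item $|L_2|$ is Chow semistable at infinitely many levels.
\item $(M,L_1,L_2)$ is J-stable.
\item $(M,L_1,L_2)$ is J-semistable.
\end{enumerate}
If these conditions fail, J-balanced metrics exist at only finitely many levels.
\end{newTheorem}

Theorem \ref{HKthm} gives (ii)$\Leftrightarrow$(iii), and it reduces the last assertion to the failure of (iv). The implications (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(vi) are trivial. It remains to show that (i) implies (ii) and (v), and that each of (iv) and (vi) implies (i).

For the first implication we use Donaldson's convexity argument \cite{D05}, in a twisted form (compare \cite{Ke}). The base point is an auxiliary solution of \eqref{twisted}. When a critical metric exists, solutions of such equations with large twist were found by perturbation in \cite{H}.

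\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Put $\beta=t\eta-\omega$. Then
$$\mathcal M+n\cJ_\beta=\Ent+nt\cJ_\eta-n\cJ_{\Ric(\omega)+\omega}.$$
By \eqref{standard} and Proposition \ref{energy}(b), we can fix $t$ so large that $\beta$ is K\"ahler and $\mathcal M+n\cJ_\beta\geq J-C$. Theorem \ref{ChenCheng} provides a solution $q\in\cH$ of \eqref{twisted}. Below, $r$ is large and the constants $C$ do not depend on $r$.

Let $H_0\in\cB_r$ be given by $\|s\|^2=\frac1V\int_M|s|^2_{h^r}e^{-rq}\omega_q^n$, and normalize $E_r$ by $E_r(H_0)=E(q)$. For an $H_0$-orthonormal basis $(s_i)$, the Bergman kernel expansion \cite{Ze,Lu} states that
\begin{equation}\label{tyz}
\rho:=\frac1N\sum_i|s_i|^2_{h^r}e^{-rq}=1+\frac{S(\omega_q)-\bar S}{2r}+O(r^{-2})\quad\text{in }C^2.
\end{equation}
In particular, $FS(H_0)=q+O(r^{-2})$ in $C^2$. Consider
$$W=E\circ FS-E_r,\qquad \Phi=W+\frac n{2r}\,\cJ_\beta\circ FS .$$
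We have $\Phi=\big((1-\frac{n\gamma_\beta}{2r})E+\frac n{2r}E_\beta\big)\circ FS-E_r$. The map $FS$ sends geodesics of $\cB_r$ to subgeodesics, and $E_r$ is affine along geodesics. So $\Phi$ is geodesically convex.

Let $H\in\cB_r$. Choose $(s_i)$ so that $(e^{r\lambda_i/2}s_i)$ is $H$-orthonormal, and rescale $H$ so that $\max_i\lambda_i=\lambda_1=0$. Put
$$\ell=-\frac1N\sum_i\lambda_i\geq0,\qquad\phi=FS(H).$$
Note that $\ell$ is a proper function on $\cB_r/\mathbb R_{>0}$. Let $H_x$, $x\in[0,1]$, be the geodesic for which $(e^{rx\lambda_i/2}s_i)$ is orthonormal. Then
$$\frac d{dx}\Big|_{x=0}\Phi(H_x)=\frac1N\sum_i\lambda_i\Big(\frac1V\int_M|s_i|^2_{h^r}e^{-rq}\,\frac{\rho'}\rho\,\omega_q^n-1\Big),$$
where $\rho'=1+\frac1{2r}(\tr_{\omega_q}\beta-n\gamma_\beta)+O(r^{-2})$. By \eqref{twisted} and \eqref{tyz} we have $\rho'/\rho=1+O(r^{-2})$, so this derivative is at least $-Cr^{-2}\ell$. Convexity gives $\Phi(H)\geq-Cr^{-2}\ell-C$. Put $\epsilon=\frac1{4nr}$. Since $\cJ_\beta=t\cJ_\eta-\cJ_\omega$ and $\cJ_\omega\geq J/n^2$, we obtain
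\begin{equation}\label{first}
W(H)+\frac{nt}{2r}\cJ_\eta(\phi)\geq2\epsilon J(\phi)-Cr^{-2}\ell-C .
\end{equation}

Next, $|s_1|_{h^r}^2\geq e^{rq}$ at some point, so $\sup\phi\geq\inf q-\frac1r\log N\geq-C$. Hence $\int_M\phi\,\omega^n\geq-C$, and
\begin{equation}\label{second}
W(H)=E(\phi)-E(q)+\ell\geq\ell-J(\phi)-C .
\end{equation}
Add $\epsilon$ times \eqref{second} to \eqref{first}, and use $F_r(H)=W(H)+\cJ_\eta(\phi)$. For large $r$ this gives
$$(1+\epsilon)F_r(H)\geq\Big(1+\epsilon-\frac{nt}{2r}\Big)\cJ_\eta(\phi)+\epsilon J(\phi)+\frac\epsilon2\ell-C .$$
The coefficient of $\cJ_\eta$ is positive. By Proposition \ref{energy}(a), the sum of the first two terms on the right is bounded below independently of $H$. Thus $F_r$ is proper and bounded below on $\cB_r/\mathbb R_{>0}$. It attains its minimum, and a minimizer is J-balanced.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(v)]
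A nontrivial normal test configuration of exponent $r$ is induced by a one-parameter subgroup. It therefore determines a geodesic ray $(H_x)_{x\geq0}$ in $\cB_r$. Put $\phi_x=FS(H_x)$. The limits
$$j_\eta=\lim_{x\to\infty}\cJ_\eta(\phi_x)/x,\qquad j_\omega=\lim_{x\to\infty}\cJ_\omega(\phi_x)/x$$
are positive multiples of the J-weight and of the minimum norm, respectively \cite{LS,BHJ19}. Moreover $j_\omega>0$ by \cite{De,BHJ17}.

A linear map whose condition number is at most $e^{Cx}$ multiplies the Fubini--Study form by at most $e^{2Cx}$. Hence $\Ent(\phi_x)\leq C_1(x+1)$ for some $C_1$. Apply Proposition \ref{energy}(b) with $a>C_1/j_\omega$ to get $t\,j_\eta\geq a\,j_\omega-C_1>0$.
\end{proof}

The implication (vi)$\Rightarrow$(i) comes from the deformation to the normal cone, as in \cite{LS}. The same construction works at finite level.

\begin{proof}[Proof of (iv)$\Rightarrow$(i) and (vi)$\Rightarrow$(i)]
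Suppose that $Y$ violates \eqref{nef}. Let $p$ be its dimension, $d=n-p$ its codimension and $I$ its ideal sheaf. Put
$$A=n\gamma\,L_1^p\cdot Y,\qquad B=p\,L_2\cdot L_1^{p-1}\cdot Y,$$
so that $A<B$. Fix an integer $k\geq1$. Split the filtration of $H^0(M,L_1^r)$ by the subspaces $H^0(M,L_1^r\otimes I^j)$, $0\leq j\leq k$, and give the $j$-th piece the weight $j-k$. For $r\gg0$, the associated test configuration is the blow-up of $M\times\pr^1$ along $Y\times\{0\}$, with exceptional divisor $\cE$ and $\cL=r\cL_1-k\cE$.

At the generic point of $Y$, the length of $\cO_M/I^j$ is $\binom{j-1+d}d$. Therefore
$$-w=\sum_{j=1}^kh^0(L_1^r\otimes\cO_M/I^j)=\binom{k+d}{d+1}\frac{r^p}{p!}\,L_1^p\cdot Y+O(r^{p-1}).$$
The push-forward of $(-\cE)^i$ vanishes for $1\leq i\leq d$, and equals $-[Y\times\{0\}]$ for $i=d+1$. Therefore
$$\cL^n\cdot\cL_2=-\binom n{p-1}k^{d+1}r^{p-1}\,L_2\cdot L_1^{p-1}\cdot Y+O(r^{p-2}).$$
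So the Chow weight \eqref{chow} equals
\begin{equation}\label{cone}
\frac{(n-1)!\ r^{-d}}{p!\,(d+1)!\,\gamma V}\Big(k(k+1)\cdots(k+d)\,A-k^{d+1}B\Big)+O(r^{-d-1}).
\end{equation}
If $k$ is fixed large enough, this is negative for all large $r$, and (iv) fails. For $k=1$, the same expansion shows that \eqref{jweight} equals $\frac1p\binom n{p-1}(A-B)r^{p-1}+O(r^{p-2})$. This is negative for large $r$ and is unchanged by normalization, so (vi) fails too.
\end{proof}

The proof of Theorem \ref{main} is complete.

\subsection{Examples}

\begin{remark}
Let $M$ be the blow-up of $\pr^2$ at a point, with line class $l$ and exceptional curve $e$. Take $L_1=2l-e$ and $L_2=5l-4e$. Then $\gamma=2$, and $2\gamma L_1-L_2=3l$ is nef and has degree zero on $e$. So J-balanced metrics exist at all large levels, although there is no critical metric.
\end{remark}

\begin{remark}\label{singular}
The implication (v)$\Rightarrow$(iii) fails for normal varieties. Let $X\subset\pr^3$ be the cone over a smooth plane curve of degree $19$, with vertex $o$. Take $M=X\times\pr^1$ and $L_2=L_1$ very ample. The J-weight is then the minimum norm, so the triple is J-stable. Repeat the computation of \eqref{cone} with $Y=\{o\}\times\pr^1$ and $k=1$. The only change is that $\cL^n\cdot\cL_2$ is multiplied by the multiplicity $19$ of $M$ along $Y$. The bracket in \eqref{cone} becomes $(18-19)\,L_1\cdot Y<0$, so $|L_2|$ is Chow unstable at all large levels.
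\end{remark}

\section{Convergence of the J-balanced metrics}\label{convergence}

Assume that $(M,L_1,L_2)$ is J-nef, and let $T$ be the weak solution. The following regularity theorem is used only for part (c) of Theorem \ref{conv}.

\begin{theorem}[{\cite{FM}, \cite[Theorem 1.1]{Liu}}]\label{regular}
The class $[\omega]$ contains a K\"ahler current which is a smooth solution of \eqref{critical} outside a proper analytic subset $Z\subset M$.
\end{theorem}

This current is a subsolution, so it equals $T$.

\begin{newTheorem}\label{conv}
Assume that $(M,L_1,L_2)$ is J-nef, and let $\omega_r\in c_1(L_1)$ be J-balanced at level $r$. As $r\to\infty$,
\begin{enumerate}[(a)]
\item $\int_M|\chi\wedge\omega_r^{n-1}-\gamma\,\omega_r^n|\to0$;
\item $\omega_r\to T$ in the sense of currents;
\item for $1\leq k\leq n$, the coefficients of $\omega_r^k$ converge to those of $T^k$ in $L^1(M\setminus Z,\omega^n)$.
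\end{enumerate}
\end{newTheorem}

We first rewrite the balancing condition. Let $\nu=\frac1V\eta\wedge\omega_r^{n-1}$, which is a probability measure. Equip $L_1^r$ with the metric $h^re^{-rFS(H)}$, where $H$ is the J-balanced product. Its curvature is $r\omega_r$. Then \eqref{balanced} says that every $L^2(\nu)$-orthonormal basis of $H^0(M,L_1^r)$ satisfies
\begin{equation}\label{constant}
\sum_i|s_i|^2\equiv N .
\end{equation}
All norms of sections below refer to this metric and to $\nu$.

\subsection{A trace estimate}

We bound $\tr_{\omega_r}\chi$ by a second moment of a Bergman kernel, and we bound the integral of this moment by counting dimensions. The argument is in the spirit of the Berger--Shaw inequality \cite{BS}. See also \cite{Fi} for the concentration of Bergman kernels of general measures near the diagonal.

\begin{lemma}\label{trace}
Let $L$ be very ample, with a basis of sections $t_0,\dots,t_l$. Give $L$ the metric with $\sum|t_a|^2=1$, and let $\alpha$ be its curvature. Put $\cV_j=H^0(M,L_1^r\otimes L^{-j})$ and $N_j=\dim\cV_j$. There is a smooth function $\vartheta:M\to[0,1]$ such that
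$$\int_M\vartheta\,d\nu=\frac{N_1}N,\qquad\int_M\vartheta^2\,\tr_{\omega_r}\alpha\ d\nu\leq\frac{r(N_1-N_2)}N .$$
\end{lemma}

\begin{proof}
Let $K(x,y)$ be the kernel of the $L^2(\nu)$-orthogonal projection $\Pi$ onto $\cV_1$. Put
$$\vartheta(x)=\frac{K(x,x)}N,\qquad\delta(x,y)=1-\Big|\sum_a\overline{t_a(x)}\,t_a(y)\Big|^2 .$$
The first identity is clear. The operator $\sum_at_a^*\,\Pi\,t_a$ acts on $L^2$ sections of $L_1^r\otimes L^{-2}$ and restricts to the identity on $\cV_2$. So its squared Hilbert--Schmidt norm, which equals $\iint(1-\delta)|K|^2$, is at least $N_2$. As $\iint|K|^2=N_1$, we get
\begin{equation}\label{moment}
\iint\delta(x,y)\,|K(x,y)|^2\,d\nu(x)\,d\nu(y)\leq N_1-N_2 .
\end{equation}

Fix $x$ with $\vartheta(x)>0$. After a unitary change of basis, $t_a(x)=0$ for $a\geq1$. Then
$$\delta(x,y)=\sum_{a\geq1}|t_a(y)|^2,\qquad\alpha=\frac{\sqrt{-1}}{2\pi}\sum_{a\geq1}\nabla t_a\wedge\overline{\nabla t_a}\quad\text{at }x.$$
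Let $e\in\cV_1$ be the unit section with $|e(y)|^2=|K(x,y)|^2/K(x,x)$, so that $|e(x)|^2=N\vartheta(x)$. Since $t_0e\in\cV_0$ has norm at most $1$, \eqref{constant} gives $\vartheta(x)\leq1$.

If $(s_i)$ is an orthonormal basis of $\cV_0$ with $s_i(x)=0$ for $i\geq2$, then \eqref{constant} gives
$$r\omega_r=\frac1N\,\frac{\sqrt{-1}}{2\pi}\sum_{i\geq2}\nabla s_i\wedge\overline{\nabla s_i}\quad\text{at }x.$$
So every $s\in\cV_0$ vanishing at $x$ satisfies $\frac{\sqrt{-1}}{2\pi}\nabla s\wedge\overline{\nabla s}\leq N\|s\|^2\,r\omega_r$ at $x$. The left-hand side has rank at most one, so its trace with respect to $\omega_r$ is at most $rN\|s\|^2$. Apply this to $s=t_ae$ and sum over $a\geq1$:
$$N\vartheta(x)\,\tr_{\omega_r}\alpha(x)\leq rN\sum_{a\geq1}\|t_ae\|^2=\frac r{\vartheta(x)}\int_M\delta(x,y)\,|K(x,y)|^2\,d\nu(y).$$
Multiply by $\vartheta(x)/N$, integrate, and use \eqref{moment}.
\end{proof}

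\begin{proof}[Proof of Theorem \ref{conv}(a)]
Put $f=\frac1n\tr_{\omega_r}\eta$ and $\mu=\omega_r^n/V$, so that $\nu=f\mu$. Fix $\epsilon>0$. By Tian's approximation theorem \cite{Ti90}, we can choose $L=L_2^m$ and $(t_a)$ so that $\chi\leq(1+\epsilon)\alpha/m$. As $r\to\infty$, the Riemann--Roch theorem gives $N_1/N\to1$ and $r(N_1-N_2)/N\to nm\gamma$. Hence Lemma \ref{trace} yields
$$\int_M\vartheta f\,d\mu=1-o(1),\qquad\int_M\vartheta^2f^2\,d\mu\leq1+\epsilon+o(1).$$
It follows that $\int_M(\vartheta f-1)^2d\mu\leq\epsilon+o(1)$. Also $\int_M|f-\vartheta f|\,d\mu=1-N_1/N\to0$. So $\limsup_r\int_M|f-1|\,d\mu\leq\sqrt\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Non-degeneracy of the volume forms}

Part (a) says nothing about the region where $\omega_r^n$ is small. We now show that this region is negligible. Fix an embedding $M\subset\pr^l$. Let $\alpha$ be the restriction of the Fubini--Study form, and let $dD$ be the invariant probability measure on the space of hyperplanes of $\pr^l$.

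\begin{lemma}\label{crofton}
There is a constant $C_0$, independent of $r$, with the following property. For every unit section $s\in H^0(M,L_1^r)$, the hyperplanes that meet $\{|s|^2\geq N/2\}$ form a set of measure at most $C_0/r$.
\end{lemma}

\begin{proof}
By Crofton's formula and the bound $\alpha\leq C\eta$,
$$\int\Big(\int_{D\cap M}\frac{|s|^2}N(r\omega_r)^{n-1}\Big)dD=\int_M\frac{|s|^2}N\,\alpha\wedge(r\omega_r)^{n-1}\leq\frac{CVr^{n-1}}N\leq\frac{C'}r .$$
Embed $M$ in $\pr^{N-1}$ by an orthonormal basis containing $s$. Then $r\omega_r$ is the Fubini--Study form, and $|s|/\sqrt N$ is the cosine of the angular distance to a fixed point. Suppose that $D\cap M$ contains a point $y$ with $|s(y)|^2\geq N/2$. On the ball of angular radius $\pi/12$ about $y$ we have $|s|^2/N\geq1/4$. By Lelong's inequality, the volume of $D\cap M$ in this ball is at least a positive constant that depends only on $n$, and not on $N$. So the inner integral is bounded below for each such $D$, and the lemma follows.
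\end{proof}

We shall compare this with the following lower bound, in which areas are counted without multiplicity.

\begin{theorem}[\cite{Al}]\label{alexander}
Let $\Sigma$ be a closed analytic curve in a ball of radius $R$ in $\C^n$, passing through the centre. Then the areas of the $n$ coordinate projections of $\Sigma$ add up to at least $\pi R^2$.
\end{theorem}

\begin{lemma}\label{nondeg}
If measurable sets $X_r\subset M$ satisfy $\int_{X_r}\omega_r^n\to0$, then $\int_{X_r}\alpha^n\to0$.
\end{lemma}

\begin{proof}
Suppose that $\int_{X_r}\alpha^n$ is bounded away from zero along a subsequence. Put $\epsilon_r=(\int_{X_r}\omega_r^n)^{1/2}$. After removing from $X_r$ a set of $\alpha^n$-measure at most $\epsilon_r$, we may assume that $\omega_r^n\leq\epsilon_r\alpha^n$ on $X_r$. Fix $R\geq1$. We shall show that $C_0\geq cR^2$, where $c>0$ depends only on $l$ and $n$. This is absurd for large $R$. We pass to subsequences without further notice.

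\emph{Step 1: rescaling.} Give $M$ the Fubini--Study distance, normalized to be Euclidean at the origin of a unitary affine chart. Consider the functions
$$x\mapsto r^n\int_{X_r\cap B(x,\,1/(2\sqrt r))}\alpha^n,\qquad x\mapsto r^n\int_{B(x,\,4R/\sqrt r)}\omega_r\wedge\alpha^{n-1}.$$
The first is uniformly bounded, and by Fubini's theorem its integral is bounded away from zero. The second has bounded integral. So there are points $x_r$ at which the first is bounded away from zero and the second is bounded.

Choose a unitary affine chart $\C^l$ centred at $x_r$ with $T_{x_r}M=\C^n\times\{0\}$. Over a ball of fixed radius, $M$ is near $x_r$ the graph of a holomorphic map $g_r$ with $|g_r(z)|\leq C|z|^2$. On the ball $B_{3R}\subset\C^n$ put
$$\iota_r(\zeta)=\big(\zeta/\sqrt r,\ g_r(\zeta/\sqrt r)\big),\qquad\Theta_r=\iota_r^*(r\omega_r).$$
By the choice of $x_r$, the forms $\Theta_r$ have bounded mass on $B_{3R}$. Moreover, $\Theta_r^n$ has density $O(\epsilon_r)$ on the sets $B_1\cap\iota_r^{-1}(X_r)$, whose Lebesgue measures are bounded away from zero.

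\emph{Step 2: a limit map.} The mass bound implies that the $\Theta_r$ have potentials on $B_{2R}$ which are bounded in $L^1$. Two potentials differ by a pluriharmonic function. So these potentials can be written $\log\|\Psi_r\|^2$, where $\Psi_r:B_{2R}\to\C^N\subset\ell^2$ is a holomorphic lift of $[s_1:\dots:s_N]\circ\iota_r$. By the sub-mean value inequality, the $\Psi_r$ are locally uniformly bounded.

After a unitary change of the basis $(s_i)$, for every $k$ the Taylor coefficients of $\Psi_r$ of order at most $k$ lie in the span of the first $\binom{n+k}n$ basis vectors of $\ell^2$. By the Cauchy estimates, $\Psi_r$ then converges locally uniformly in norm to a holomorphic map $\Psi:B_{2R}\to\ell^2$. The $L^1$ bound shows that $\Psi\not\equiv0$.

On $\{\Psi\neq0\}$, the forms $\Theta_r$ converge locally smoothly to $\Theta=dd^c\log\|\Psi\|^2$. By Step 1, $\Theta^n$ vanishes on a set of positive measure. It is real analytic, so it vanishes identically. Thus the projectivization of $\Psi$ has rank less than $n$ everywhere.

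Choose $\zeta_0\in B_1$ with $\Psi(\zeta_0)\neq0$ at which this rank is maximal. By the constant rank theorem, the closed analytic set $\{\zeta:\Psi(\zeta)\in\C\,\Psi(\zeta_0)\}$ has positive dimension at $\zeta_0$. Cutting it by hyperplanes, we find in it an irreducible closed curve $\Sigma$ of the ball $B(\zeta_0,R)$ through $\zeta_0$. The set $\Sigma^\circ=\Sigma\cap\{\Psi\neq0\}$ has discrete complement in $\Sigma$. Let $\sigma_r$ be a unit section of $L_1^r$ with $|\sigma_r|^2=N$ at $\iota_r(\zeta_0)$. Then, locally uniformly for $\zeta\in\Sigma^\circ$,
\begin{equation}\label{peak}
\frac{|\sigma_r|^2}N(\iota_r(\zeta))=\frac{|\langle\Psi_r(\zeta),\Psi_r(\zeta_0)\rangle|^2}{\|\Psi_r(\zeta)\|^2\,\|\Psi_r(\zeta_0)\|^2}\longrightarrow1 .
\end{equation}

\emph{Step 3: counting hyperplanes.} For a unit vector $a=(a',a'')\in\C^n\times\C^{l-n}$ and $b\in\C$ with $|b|\leq2R$, let $D_{a,b}$ be the hyperplane $\{a\cdot z=b/\sqrt r\}$. For large $r$, the measure $dD$ dominates the image of $c_1r^{-1}\,da\,db$, where $c_1>0$ depends only on $l$.

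For almost every $a$, the function $a'\cdot\zeta$ is non-constant on $\Sigma$. It is the uniform limit of $\sqrt r\,a\cdot\iota_r(\zeta)$. So if $b\in a'\cdot\Sigma^\circ$, then Hurwitz's theorem and \eqref{peak} show that $D_{a,b}$ meets $\{|\sigma_r|^2\geq N/2\}$ for all large $r$. By Lemma \ref{crofton} and Fatou's lemma,
$$C_0\geq c_1\int_{|a|=1}\Area(a'\cdot\Sigma)\,da\geq cR^2 .$$
The last inequality is Theorem \ref{alexander}, averaged over the unitary frames of $\C^n$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{conv}(b) and (c)]
For $\epsilon>0$, part (a) shows that the sets $\{|\tr_{\omega_r}\eta-n|>\epsilon\}$ satisfy the hypothesis of Lemma \ref{nondeg}. Hence
\begin{equation}\label{inmeasure}
\tr_{\omega_r}\eta\to n\quad\text{in measure}.
\end{equation}
By Lemma \ref{closed}, every weak limit point of $(\omega_r)$ is a subsolution in $[\omega]$. It equals $T$ by Proposition \ref{weak}. Weak compactness now gives (b).

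For (c), view $\omega_r$ and $T$ as $\eta$-hermitian endomorphisms $A_r$ and $A$ on $M\setminus Z$. There $A$ is smooth and $\tr A^{-1}=n$, by Theorem \ref{regular}. Put $y_r=\tr(A^{-2}A_r)\geq0$ and
$$b_r=\tr A_r^{-1}-\tr A^{-1}+\tr\big(A^{-2}(A_r-A)\big)=\tr A_r^{-1}+y_r-2n .$$
We have $b_r\geq0$ by convexity. With \eqref{inmeasure}, this shows that the bounded functions $(n-y_r)_+$ tend to $0$ in measure, hence in $L^1$. By (b), $y_r\to n$ weakly on $M\setminus Z$. Therefore $y_r\to n$ in $L^1_{\rm loc}(M\setminus Z)$, and $b_r\to0$ in measure. The strict convexity of $A\mapsto\tr A^{-1}$ then gives $A_r\to A$ in measure.

The nonnegative densities $\omega_r^k\wedge\omega^{n-k}$ thus converge in measure to $T^k\wedge\omega^{n-k}$ on $M\setminus Z$. They all have integral $V$. So does the limit, by \eqref{full} and because $\np{T^k}$ puts no mass on $Z$. By Scheff\'e's lemma the convergence holds in $L^1$. The coefficients of the positive form $\omega_r^k$ are bounded by a constant times this density, so they are uniformly integrable. Since they converge in measure, they converge in $L^1$.
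\end{proof}

\end{document}
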